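\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbf{F}}
\newcommand{\calo}{\mathcal{O}}

\title{A short proof that function fields of non-dyadic $p$-adic curves have $u$-invariant 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Parimala and Suresh proved that the function field of a curve over
a $p$-adic field, $p \neq 2$, has $u$-invariant 8. We give a short
proof which needs no model of the curve, no Galois cohomology and no
patching. It consists of a parity argument with Hilbert series,
applied to the $p$-adic digits of a system of quadratic forms.
\end{abstract}

\section*{Introduction}

Let $k$ be a finite extension of $\mathbf{Q}_p$ and $K$ the function
field of a curve over $k$. How many variables can an anisotropic
quadratic form over $K$ have? The largest possible number is the
$u$-invariant $u(K)$. Parimala and Suresh ([PS], 4.6) proved that
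$u(K) = 8$ if $p \neq 2$. We give a new proof of their theorem, for
all such $k$ and $K$.

The inequality $u(K) \geq 8$ is easy. The earlier proofs of
$u(K) \leq 8$ known to us follow one of three methods.
\begin{enumerate}
\item (Parimala and Suresh [PS]) A local-global principle in
degree three Galois cohomology. It depends on Saltman's work on
division algebras and on Kato's Hasse principle.

\item (Harbater, Hartmann and Krashen [HHK], see also [CPS])
Patching for the orthogonal group on a regular model of the curve.
There is a version on Berkovich curves ([M], see also [BDM]).

\item (Heath-Brown [HB], Leep [Le]) A reduction to systems of
quadratic forms over $k$. Heath-Brown shows that $r$ forms in more
than $4r$ variables have a common non-trivial zero if the residue
field has at least $(2r)^r$ elements. He minimizes the system, bounds
the dimensions and degrees of the rank strata of the pencil over the
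residue field, and estimates the numbers of zeros and of singular
zeros.
\end{enumerate}

We keep the reduction in the third method, which takes one paragraph
(see 4.2). The difficulty then lies in the following consequence of
Heath-Brown's theorem, which we prove directly.

\paragraph*{Theorem.} Let $k$ be a $p$-adic field, $p \neq 2$. Any
$r$ quadratic forms over $k$ in more than $4r$ variables have a common
non-trivial zero in an unramified extension of $k$ of odd degree.

\vskip 5mm

Over $\F_q((t))$ one would expand the unknowns and the equations in
powers of $t$ and apply Chevalley's theorem to the coefficients. Over
a $p$-adic field with residue field $\F_q$ this fails because of the
carries: the $j^{\rm th}$ digit of a quadratic form is given by a form
of degree $2q^j$. The key observation is that {\it the odd factor $q^j$
costs nothing if one only asks for a zero of odd degree}. Indeed,
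modulo 2 the polynomial $1 - T^{2q^j}$ vanishes at $T = 1$ to the same
order as $1 - T^2$, and only this order matters (see 2.2). The count
which works for $\F_q((t))$ therefore works for $k$.

What is new is this use of parity; the separate tools are known.
Lang ([La]) turned $p$-adic equations into equations between digits
to treat fields with algebraically closed residue field. Lemma 2.1
is a special case of a result of Wittenberg ([W], cf.\ [Ko],
Prop.~35), whose method comes from [ELW]. Lemma 1.4 is a form of
Greenberg's approximation theorem ([G1]). We include proofs of both
lemmas, so that beyond textbook algebra we use only the classical
facts (1.1)--(1.3). Unlike [HB] and [Le], the argument does not cover
$p = 2$. It bypasses the local-global principles of [PS] and [HHK],
and does not reprove them.

\section*{1. Preliminaries}

A {\it form} is a homogeneous polynomial. The zero polynomial counts as
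a form of every degree.

Throughout, $k$ is a finite extension of $\mathbf{Q}_p$ with ring of
integers $\calo_k$, parameter $\pi$ and residue field $\F_q$. We write
$v$ for the valuation with $v(\pi) = 1$ on any finite extension of
$k$. For a vector $x$ we put $v(x) = \min_i v(x_i)$, and we call $x$
{\it primitive} if $v(x) = 0$.

Each finite extension $\kappa$ of $\F_q$ is the residue field of an
unramified extension $k'$ of $k$ of the same degree. For $y \in
\kappa$, let $[y] \in k'$ be the Teichm\"uller lift of $y$, that is,
the unique lift which is zero or a root of unity of order prime to $p$.
We use the same notation for vectors. The Frobenius automorphism
$\sigma$ of $k'/k$ preserves $v$ and satisfies $\sigma([y]) = [y]^q$.

We quote three facts.

\paragraph*{1.1} (Lang and Weil [LW]) A geometrically irreducible
variety over a finite field has a point in every finite extension of
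sufficiently large degree.

\paragraph*{1.2} (Springer, cf.\ [L], Chap.~VII, \S 2) An anisotropic
quadratic form over a field of characteristic not 2 remains
anisotropic over every extension of odd degree.

\paragraph*{1.3} (Hensel's lemma, cf.\ [G2], Chap.~5) Let $E$ be a
finite extension of $k$. Let $g_1, \dots, g_s \in \calo_E[X_1, \dots,
X_n]$ and let $\Delta$ be an $s \times s$ minor of their Jacobian
matrix. Suppose that $z \in \calo_E^n$ satisfies $v(g(z)) >
2v(\Delta(z))$, where $g = (g_1, \dots, g_s)$. Then there is $w \in
\calo_E^n$ with $g(w) = 0$ and $v(w - z) \geq v(g(z)) - v(\Delta(z))$.

\vskip 5mm

The next lemma is essentially due to Greenberg ([G1]). Its proof
follows the idea of the ultraproduct proofs (cf.\ [BDLD]), with
subsequences in place of ultrafilters.

\paragraph*{Lemma 1.4} Let $Q_1, \dots, Q_r \in k[X] = k[X_1, \dots,
X_n]$. For each integer $c \geq 1$, let $k_c$ be a finite extension of
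$k$ and $z_c \in k_c^n$ a primitive vector such that $v(Q_i(z_c)) \geq
c$ for all $i$. Then the $Q_i$ have a common non-trivial zero in one of
the fields $k_c$.

\paragraph*{Proof.} For an infinite set $\Lambda$ of positive
integers, let
$$
I_\Lambda = \{ f \in k[X] \mid v(f(z_c)) \to \infty \mbox{ as }
c \to \infty \mbox{ in } \Lambda \}.
$$
Since the $z_c$ are integral, this is an ideal. It contains the $Q_i$
and does not contain 1. As $k[X]$ is Noetherian, we may choose
$\Lambda$ so that $P = I_\Lambda$ is maximal among these ideals. If $f
\notin P$, then $v(f(z_c))$ is bounded for large $c \in \Lambda$.
Otherwise it would tend to infinity along an infinite subset $\Lambda'$
of $\Lambda$, and $I_{\Lambda'}$ would contain both $P$ and $f$. In
particular $P$ is prime. If $P = 0$, then all the $Q_i$ are zero, so we
assume that $P$ has height $s \geq 1$.

Choose $g_1, \dots, g_s \in P$ generating the maximal ideal of the
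regular local ring $k[X]_P$, and $h \notin P$ with $hP \subset (g_1,
\dots, g_s)$. After scaling, these polynomials have coefficients in
$\calo_k$. Since $k$ has characteristic zero, the Jacobian criterion
gives an $s \times s$ minor $\Delta \notin P$ of the Jacobian matrix of
the $g_i$.

As $c \to \infty$ in $\Lambda$, we have $v(g(z_c)) \to \infty$, while
$v(\Delta(z_c))$ and $v(h(z_c))$ stay bounded. By (1.3), for large $c
\in \Lambda$ there are integral vectors $w_c \in k_c^n$ with $g(w_c) =
0$ and $v(w_c - z_c) \to \infty$. For large $c$ we then have $w_c \neq
0$ and $h(w_c) \neq 0$. Since $hP \subset (g_1, \dots, g_s)$, every
element of $P$ vanishes at such a $w_c$. \hfill $\Box$

\section*{2. Forms over finite fields}

In this section we prove the substitute for Chevalley's theorem. Let $S
= \F_q[Y_1, \dots, Y_n]$. By a {\it module} we mean a finitely
generated graded $S$-module $M = \bigoplus_{d \geq 0} M_d$. We take its
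Hilbert series modulo 2:
$$
H_M = \sum_{d \geq 0} (\dim_{\F_q} M_d)\, T^d \in \F_2[[T]].
$$
For example, $H_S = (1-T)^{-n}$. We call $M$ {\it even} if
$\dim_{\F_q} M_d$ is even for all large $d$, that is, if $H_M$ is a
polynomial.

\paragraph*{Lemma 2.1} (cf.\ [W]) Let $I \subset S$ be a homogeneous
ideal with no non-trivial zero in any extension of $\F_q$ of odd
degree. Then every module killed by $I$ is even.

\paragraph*{Proof.} Suppose not. Let $P$ be maximal among the
homogeneous ideals which contain $I$ and kill a module that is not
even. Such a module has a finite filtration whose quotients are shifts
of modules $S/P'$, with $P' \supset P$ homogeneous and prime ([H], I,
7.4). One of these quotients is not even. By maximality, $P$ is
prime and $A = S/P$ is not even. In particular $V = {\rm Proj}(A)$ is
non-empty.

Let $\F_{q^e}$ be the algebraic closure of $\F_q$ in the function field
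of $V$. The irreducible components of $V$ over $\F_{q^e}$ are
geometrically irreducible. By (1.1), $V$ has a point in $\F_{q^{em}}$
for some odd $m$. The hypothesis on $I$ now shows that $e$ is even.
Thus the function field of $V$ contains an element $\omega$ with
$\F_q(\omega) = \F_{q^2}$.

Write $\omega = a/b$, with $a, b \in A$ non-zero and homogeneous of the
same degree. Since $\omega^2 \in \F_q + \F_q\omega$, the ideal
$$
J = aA + bA = b(A + \omega A)
$$
is stable under multiplication by $\omega$. Each $J_d$ is therefore a
vector space over $\F_{q^2}$, so $J$ is even. Since $J \neq 0$, the
maximality of $P$ shows that $A/J$ is even. Hence $A$ is even, a
contradiction. \hfill $\Box$

\paragraph*{Proposition 2.2} Let $f_1, \dots, f_R \in S$ be forms of
degrees $d_1, \dots, d_R$, where each $d_i$ is twice an odd number. If
$n > 2R$, then the $f_i$ have a common non-trivial zero in an extension
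of $\F_q$ of odd degree.

\paragraph*{Proof.} Suppose that there is no such zero. We claim that if
a module $M$ is killed by $f_1, \dots, f_j$, where $0 \leq j \leq R$,
then
$$
H_M \cdot \prod_{i > j} (1 - T^{d_i}) \in \F_2[T].
$$
For $j = R$ this is (2.1). Assume the claim for some $j \geq 1$, and
let $M$ be killed by $f_1, \dots, f_{j-1}$. The kernel $M'$ and the
cokernel $M''$ of multiplication by $f_j$ on $M$ are killed by $f_1,
\dots, f_j$. Counting dimensions gives
$$
(1 - T^{d_j}) H_M = H_{M''} - T^{d_j} H_{M'},
$$
and the claim for $j-1$ follows.

Taking $j = 0$ and $M = S$, we find that $(1-T)^n$ divides $\prod_i (1 -
T^{d_i})$ in $\F_2[T]$. For odd $e$, the polynomial
$$
1 - T^{2e} = (1-T)^2 (1 + T + \cdots + T^{e-1})^2 \in \F_2[T]
$$
vanishes to order exactly 2 at $T = 1$. Hence $n \leq 2R$, a
contradiction. \hfill $\Box$

\section*{3. Systems of $p$-adic quadratic forms}

We first express divisibility by a power of $\pi$ by equations over the
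residue field. The recursion below is the $\pi$-derivation of Joyal
and Buium ([J], [B]). It spares us any computation with Witt vectors.

\paragraph*{Lemma 3.1} Let $G \in \calo_k[Y_1, \dots, Y_s]$ be a form
of degree $d$. There are forms $g_0, g_1, \dots$ over $\F_q$, with
$g_j$ of degree $dq^j$, such that for every finite extension $\kappa$
of $\F_q$, every $y \in \kappa^s$ and every $N \geq 1$,
$$
g_0(y) = \cdots = g_{N-1}(y) = 0 \quad \Longrightarrow \quad
v(G([y])) \geq N.
$$

\paragraph*{Proof.} Put $G_0 = G$ and
$$
G_{j+1} = \frac{G_j(Y_1^q, \dots, Y_s^q) - G_j(Y_1, \dots, Y_s)^q}{\pi}.
$$
If $G_j$ has coefficients in $\calo_k$, then the numerator reduces to
zero in $\F_q[Y]$. By induction, $G_j$ is a form of degree $dq^j$ over
$\calo_k$. Let $g_j$ be its reduction modulo $\pi$.

Put $a_j = G_j([y])$. Since $\sigma$ fixes the coefficients of $G_j$ and
raises each $[y_i]$ to the $q^{\rm th}$ power, we have
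$$
a_{j+1} = (\sigma(a_j) - a_j^q)/\pi.
$$
If $0 < v(a_j) < \infty$, then $v(\sigma(a_j)) = v(a_j) < v(a_j^q)$, so
$v(a_{j+1}) = v(a_j) - 1$. Hence if $v(a_0) = j < N$, then $a_j$ is a
unit, that is, $g_j(y) \neq 0$. \hfill $\Box$

\paragraph*{Theorem 3.2} Suppose that $p \neq 2$. Let $Q_1, \dots, Q_r$
be quadratic forms over $k$ in $n > 4r$ variables. Then the $Q_i$ have a
common non-trivial zero in an unramified extension of $k$ of odd
degree.

\paragraph*{Proof.} We may assume that the $Q_i$ have coefficients in
$\calo_k$. Fix $c \geq 1$, and put $m = 2rc + 1$ and $N = 2m + c$. Let
$Y^{(0)}, \dots, Y^{(m-1)}$ be vectors of $n$ variables each. Apply
(3.1) to the $r$ quadratic forms
$$
Q_i(Y^{(0)} + \pi Y^{(1)} + \cdots + \pi^{m-1} Y^{(m-1)}),
$$
and keep $g_0, \dots, g_{N-1}$ for each of them. This gives $rN$ forms
over $\F_q$ in $nm$ variables. Since $q$ is odd, each of their degrees
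$2q^j$ is twice an odd number. Moreover,
$$
nm \geq 4rm + m > 4rm + 2rc = 2rN.
$$
By (2.2), these forms have a common non-trivial zero $(y^{(0)}, \dots,
y^{(m-1)})$ in an extension of $\F_q$ of odd degree. Let $k_c$ be the
corresponding unramified extension of $k$, and put
$$
x = [y^{(0)}] + \pi [y^{(1)}] + \cdots + \pi^{m-1} [y^{(m-1)}]
\in k_c^n.
$$
By (3.1), $v(Q_i(x)) \geq N$ for all $i$. Let $e < m$ be the least index
with $y^{(e)} \neq 0$. Then $v(x) = e$, so $z_c = \pi^{-e}x$ is
primitive and
$$
v(Q_i(z_c)) \geq N - 2e \geq c \quad \mbox{for all } i.
$$
This holds for every $c \geq 1$, and every $k_c$ is unramified of odd
degree over $k$. We conclude by (1.4). \hfill $\Box$

\paragraph*{Remark 3.3} The argument extends to any $p$ and any prime $l
\neq p$, although \S 4 does not need this. Let $\lambda(d)$ be the
largest power of $l$ dividing $d$. Then forms over $k$ of positive
degrees $d_1, \dots, d_r$ in $n > \sum d_i\lambda(d_i)$ variables have a
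common non-trivial zero in an unramified extension of degree prime to
$l$. Three changes are required.
\begin{enumerate}
\item In (2.1), read ``prime to $l$'' for odd and ``divisible by $l$''
for even. Let $\omega$ generate $\F_{q^l}$ and take $J = b^{l-1}(A +
\omega A + \cdots + \omega^{l-1}A)$.

\item In (2.2), work in $\F_l[[T]]$. There $1 - T^d$ vanishes to order
$\lambda(d)$ at $T = 1$, so the hypothesis becomes $n > \sum
\lambda(d_i)$, with no other condition on the degrees.

\item In (3.2), take $N = d_im + c$ for the $i^{\rm th}$ form. As
$\lambda(dq^j) = \lambda(d)$, one needs $nm > \sum \lambda(d_i)(d_im +
c)$, which holds for large $m$.
\end{enumerate}
In particular, a hypersurface over $k$ defined by a form of degree $d$
in more than $d^2$ variables has a zero-cycle whose degree is a power of
$p$. This is the prime-to-$p$ part of the property $C_2^0$ which Kato
and Kuzumaki ([KK]) conjectured for $p$-adic fields.

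\section*{4. The $u$-invariant}

Let $K$ be the function field of a curve over $k$, so that $K$ is a
finite extension of a rational function field $k(t)$. The lower bound
(4.1) is standard. The deduction of (4.2) from (3.2) combines the
Tsen--Lang count with Springer's theorem, as in [Le] (cf.\ [CPS],
\S 2).

\paragraph*{Proposition 4.1} There is an anisotropic quadratic form of
dimension 8 over $K$.

\paragraph*{Proof.} Let $F$ be a discretely valued field with parameter
$\varpi$, and let $\psi$ be a lift to the valuation ring of an
anisotropic quadratic form over the residue field. For $x \neq 0$, the
value $\psi(x)$ is non-zero and has even valuation. Hence $\psi \perp
\varpi\psi$ is anisotropic over $F$.

Extend the $t$-adic valuation of $k(t)$ to $K$. Its residue field $E$ is
a finite extension of $k$. The residue field of $E$ is finite, and the
norm form of its quadratic extension is anisotropic of dimension 2. The
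construction above gives an anisotropic form of dimension 4 over $E$,
and then one of dimension 8 over $K$. \hfill $\Box$

\paragraph*{Proposition 4.2} If $p \neq 2$, then every quadratic form
$\phi$ of dimension 9 over $K$ is isotropic.

\paragraph*{Proof.} Replacing $k$ by its algebraic closure in $K$, which
is a finite extension, we may assume that $k$ is algebraically closed in
$K$. Let $\theta_1, \dots, \theta_b$ be a basis of $K$ over $k(t)$. Write
$$
\phi\Big(\sum_j U_{1j}\theta_j, \dots, \sum_j U_{9j}\theta_j\Big) =
\sum_j \phi_j(U)\,\theta_j,
$$
where $\phi_1, \dots, \phi_b$ are quadratic forms over $k(t)$ in the
$9b$ variables $U_{ij}$. After scaling $\phi$, their coefficients lie in
$k[t]$, say with degrees at most $D$. Put $m = 4D + 1$ and substitute
$U_{ij} = \sum_{s=0}^{m-1} X_{ijs}t^s$. Each $\phi_j(U)$ becomes a
polynomial in $t$ of degree less than $2m + D$. The coefficients of
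these polynomials are $r = b(2m + D)$ quadratic forms over $k$ in the $n
= 9bm$ variables $X_{ijs}$, and
$$
n - 4r = b(m - 4D) > 0.
$$
By (3.2), they have a common non-trivial zero in an extension $k'$ of
$k$ of odd degree. Since $k$ has characteristic zero and is
algebraically closed in $K$, the ring $K' = K \otimes_k k'$ is a field,
of odd degree over $K$. The elements $t^s\theta_j$ of $K'$ are linearly
independent over $k'$, so we obtain a non-trivial zero of $\phi$ over
$K'$. By (1.2), $\phi$ is isotropic over $K$. \hfill $\Box$

\paragraph*{Theorem 4.3} (Parimala and Suresh) For every odd prime $p$,
every finite extension $k$ of $\mathbf{Q}_p$ and every function field
$K$ of a curve over $k$, we have $u(K) = 8$.

\paragraph*{Proof.} By (4.1), $u(K) \geq 8$. A form of dimension at
least 9 has a subform of dimension 9, which is isotropic by (4.2). Hence
$u(K) \leq 8$. \hfill $\Box$

\section*{References}

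\begin{enumerate}

\item[{[BDM]}] Becher, K.J., Daans, N. and Mehmeti, V., \emph{The
$u$-invariant of function fields in one variable}, arXiv:2502.13086.

\item[{[BDLD]}] Becker, J., Denef, J., Lipshitz, L. and van den Dries,
L., \emph{Ultraproducts and approximation in local rings I}, Invent.
Math. {\bf 51} (1979), 189--203.

\item[{[B]}] Buium, A., \emph{Differential characters of abelian
varieties over $p$-adic fields}, Invent. Math. {\bf 122} (1995),
309--340.

\item[{[CPS]}] Colliot-Th\'el\`ene, J.-L., Parimala, R. and Suresh, V.,
\emph{Patching and local-global principles for homogeneous spaces over
function fields of $p$-adic curves}, Comment. Math. Helv. {\bf 87}
(2012), 1011--1033.

\item[{[ELW]}] Esnault, H., Levine, M. and Wittenberg, O., \emph{Index
of varieties over Henselian fields and Euler characteristic of coherent
sheaves}, J. Algebraic Geom. {\bf 24} (2015), 693--718.

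\item[{[G1]}] Greenberg, M.J., \emph{Rational points in Henselian
discrete valuation rings}, Publ. Math. I.H.\'E.S. {\bf 31} (1966),
59--64.

\item[{[G2]}] Greenberg, M.J., \emph{Lectures on Forms in Many
Variables}, Benjamin, 1969.

\item[{[HHK]}] Harbater, D., Hartmann, J. and Krashen, D.,
\emph{Applications of patching to quadratic forms and central simple
algebras}, Invent. Math. {\bf 178} (2009), 231--263.

\item[{[H]}] Hartshorne, R., \emph{Algebraic Geometry}, GTM 52,
Springer, 1977.

\item[{[HB]}] Heath-Brown, D.R., \emph{Zeros of systems of
$\mathfrak{p}$-adic quadratic forms}, Compos. Math. {\bf 146} (2010),
271--287.

\item[{[J]}] Joyal, A., \emph{$\delta$-anneaux et vecteurs de Witt},
C. R. Math. Rep. Acad. Sci. Canada {\bf 7} (1985), 177--182.

\item[{[KK]}] Kato, K. and Kuzumaki, T., \emph{The dimension of fields
and algebraic $K$-theory}, J. Number Theory {\bf 24} (1986), 229--244.

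\item[{[Ko]}] Koll\'ar, J., \emph{Esnault--Levine--Wittenberg indices},
arXiv:1312.3923.

\item[{[L]}] Lam, T.Y., \emph{Introduction to Quadratic Forms over
Fields}, GSM 67, Amer. Math. Soc., 2005.

\item[{[La]}] Lang, S., \emph{On quasi algebraic closure}, Ann. of
Math. {\bf 55} (1952), 373--390.

\item[{[LW]}] Lang, S. and Weil, A., \emph{Number of points of varieties
in finite fields}, Amer. J. Math. {\bf 76} (1954), 819--827.

\item[{[Le]}] Leep, D.B., \emph{The $u$-invariant of $p$-adic function
fields}, J. reine angew. Math. {\bf 679} (2013), 65--73.

\item[{[M]}] Mehmeti, V., \emph{Patching over Berkovich curves and
quadratic forms}, Compos. Math. {\bf 155} (2019), 2399--2438.

\item[{[PS]}] Parimala, R. and Suresh, V., \emph{The $u$-invariant of
the function fields of $p$-adic curves}, Ann. of Math. {\bf 172}
(2010), 1391--1405; arXiv:0708.3128.

\item[{[W]}] Wittenberg, O., \emph{Sur une conjecture de Kato et
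Kuzumaki concernant les hypersurfaces de Fano}, Duke Math. J. {\bf 164}
(2015), 2185--2211.

\end{enumerate}

\end{document}
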